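\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\DP}{\Delta^{\!\p P}}
\newcommand{\lap}{\lambda_{P}}

\begin{document}

\title{A short proof of the index theorem for spectral partitions with corners}
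\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Canzani, Cox, Kuchment and Marzuola proved that a partition with corners is critical for the spectral energy exactly when it is the nodal partition of an eigenfunction of the partition Laplacian, and that its Morse index is then the nodal deficiency. We give a short, self-contained proof of this theorem. We expand the Dirichlet form to second order in the deformation and the function simultaneously, and count the index of the resulting quadratic form in two ways. The argument needs no Dirichlet-to-Neumann map, no fractional Sobolev spaces on the partition boundary, and no second variation formula for eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

The \emph{energy} of a partition $P=\{\Omega_i\}_{i=1}^k$ of a compact surface $M$ is
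\[
  \Lambda(P)=\max_i \lambda_1(\Omega_i),
\]
where $\lambda_1$ denotes the first Dirichlet eigenvalue. Helffer, Hoffmann-Ostenhof and Terracini \cite{HHOT} identified the bipartite minimizers of $\Lambda$ with the nodal partitions of Courant-sharp eigenfunctions. Other nodal partitions are saddle points, and the number of unstable directions is the nodal deficiency. This was proved for quantum graphs in \cite{BBRS}, and for smooth bipartite partitions in \cite{BKS} and \cite{BCCM}. The general result on surfaces, which allows corners, multiple eigenvalues and non-bipartite partitions, is due to Berkolaiko, Canzani, Cox, Kuchment and Marzuola \cite{BCCKM}. A version for discrete graphs has since appeared in \cite{Menzel}. Our purpose is to give a simpler proof of the theorem of \cite{BCCKM}.

Let $(N,g)$ be a closed oriented Riemannian surface, and let $M\subset N$ be a compact connected subsurface with interior $M^o$ and with piecewise smooth or empty boundary. As in \cite[Section~3]{BCCKM}, near each corner of $\p M$ there are smooth coordinates in which $M$ is a plane sector. The sector need not be convex.

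\begin{define}
A \emph{$k$-partition with corners} is a family $P=\{\Omega_i\}_{i=1}^k$ of disjoint, nonempty, connected open sets with $\Omega_i=\operatorname{int}\overline\Omega_i$, whose closures are surfaces with piecewise smooth boundary and have union $M$. Its \emph{boundary set} is $\Sigma=\p P=\bigcup_i\overline{\p\Omega_i\setminus\p M}$. It is an \emph{equipartition} if $\lambda_1(\Omega_1)=\dots=\lambda_1(\Omega_k)$.
\end{define}

Let $F$ be the finite set of all corners of the $\Omega_i$ and of $M$. We call the components of $\Sigma\setminus F$ \emph{edges}. Each edge is a smooth curve in $M^o$ separating two different subdomains.

Let $H$ be the Hilbert space of $u=(u_i)\in\bigoplus_iH^1(\Omega_i)$ that vanish on $\p M$ and satisfy $u_i=-u_j$ on every edge between $\Omega_i$ and $\Omega_j$. The \emph{partition Laplacian} $-\DP$ is the self-adjoint operator in $L^2(M)$ associated with the form $\sum_i\int_{\Omega_i}|\nabla u_i|^2\,dV$ on $H$. The \emph{nodal partition} of an eigenfunction $\psi$ consists of the components of $\{\psi\ne0\}$. The \emph{deficiency} of $P$ is
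\[
  \delta(P)=n_-\big(-\DP-\Lambda(P)\big)+1-k .
\]
Here $n_-$ of an operator is the number of its negative eigenvalues. For a quadratic form, $n_-$ is the \emph{Morse index}, the supremum of the dimensions of subspaces on which the form is negative definite.

Fix $s>2$, and let $\cD^s(N)$ be the Hilbert manifold of $H^s$ diffeomorphisms of $N$. For an equipartition $P$, set
\[
  \cD^s_M=\{\varphi\in\cD^s(N):\varphi(M)=M\},\qquad
  \cE^s_P=\{\varphi\in\cD^s_M:\varphi(P)\text{ is an equipartition}\}.
\]
We will see that near the identity $\cE^s_P$ is a smooth manifold, on which $\lap(\varphi)=\Lambda(\varphi(P))$ is a smooth function. One calls $P$ \emph{critical} if it is an equipartition and $\id$ is a critical point of $\lap$. In that case $\Hess\lap$ denotes the Hessian at $\id$.

\begin{theorem}[{\cite[Theorem~1.5]{BCCKM}}]\label{thm:main}
A partition with corners $P$ is critical if and only if it is the nodal partition of an eigenfunction of $-\DP$. In that case
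\[
  n_-(\Hess\lap)=\delta(P).
\]
\end{theorem}

If the subdomains can be given signs so that neighbors have opposite signs, then multiplication by these signs turns $-\DP$ into the Dirichlet Laplacian of $M$. Thus the theorem contains its bipartite version, \cite[Theorem~1.3]{BCCKM}.

The proof in \cite{BCCKM} has three main steps. A second variation formula for eigenvalues on domains with corners expresses $\Hess\lap$ through a two-sided Dirichlet-to-Neumann map on $\Sigma$. An approximation theorem in a space of $H^{1/2}$ functions on $\Sigma$ shows that the two have the same index. Finally, the index of the Dirichlet-to-Neumann map equals $\delta(P)$ by the main theorem of \cite{BCHS}, which builds on \cite{CJM,BCM}. We use none of these three results, and compare $\Hess\lap$ with $-\DP$ directly.

\subsection{Definitions and further results}\label{sec:further}

Let $P$ be an equipartition and write $\lambda=\Lambda(P)$. Let $\fX$ be the space of $H^s$ vector fields on $N$ that are tangent to the smooth part of $\p M$. Such fields are $C^1$, and they vanish at the corners of $\p M$. Let $\fX_0\subset\fX$ consist of the fields that vanish near $F$, and let
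\[
  H_0=\bigoplus_i H^1_0(\Omega_i)\subset H .
\]
In Section~\ref{sec:manifold} we parametrize a neighborhood of $\id$ in $\cD^s_M$ by a chart $X\mapsto\varphi_X$, with $X\in\fX$ small. Using the metric $g_X=\varphi_X^*g$, we define a bilinear form on $H$ by
\[
  q_X(u,v)=\sum_{i=1}^k\int_{\Omega_i}\big(\langle du_i,dv_i\rangle_{g_X}-\lambda u_iv_i\big)\,dV_{g_X}.
\]
We abbreviate $q_X(u)=q_X(u,u)$ and $q=q_0$. By the min-max principle, $n_-(q)=n_-(-\DP-\lambda)$.

The proof rests on the following identity, in which $\nabla_X\psi$ is the derivative of $\psi$ along $X$.

\begin{theorem}\label{thm:identity}
Let $P$ be the nodal partition of an eigenfunction $\psi$ of $-\DP$. If $X\in\fX_0$ and $v\in H_0$, then $\nabla_X\psi\in H$ and
\[
  q_{tX}(\psi+tv)=t^2\,q(v-\nabla_X\psi)+o(t^2)\qquad(t\to0).
\]
\end{theorem}

For arbitrary $(X,v)\in\fX\times H_0$, let $B(X,v)$ be the coefficient of $t^2$ in the Taylor expansion of $q_{tX}(\psi+tv)$. This is a quadratic form in the pair $(X,v)$, and we find its index in two ways.

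\begin{theorem}\label{thm:index}
If $P$ is the nodal partition of an eigenfunction $\psi$ of $-\DP$, then
\[
  n_-(\Hess\lap)+k-1=n_-(B)=n_-(q).
\]
\end{theorem}

This gives the index formula in Theorem~\ref{thm:main}. The first equality holds because the amplitudes of $\psi$ on the subdomains act as Lagrange multipliers for the $k-1$ equipartition constraints, so that $B$ is essentially a bordered Hessian. The second holds because the functions $v-\nabla_X\psi$ are dense in $H$.

Several ingredients have precedents. That the second inner variation at a critical point $\psi$ is the second outer variation in the direction $-\nabla_X\psi$ is known from work on the Allen--Cahn equation; see \cite[Corollary~2.3]{LS} and \cite{Gaspar}. Theorem~\ref{thm:identity} is a version of this principle in which the function varies too. The index of a bordered Hessian is classical \cite{CC,Maddocks}, and counting one index in two ways is the method of \cite{BK} and, for graphs, \cite{BBG}. The double cover below comes from \cite{HHOO}, and the Lagrange multiplier description of critical partitions comes from \cite{BKS}. Cutting off and unfolding at the corners are also used in \cite[Section~6]{BCCKM}. Our contribution is to combine these through the form $B$.

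\subsection*{Outline of paper and notation}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:manifold} constructs the chart. Theorem~\ref{thm:identity} is proved in Section~\ref{sec:variation}. Section~\ref{sec:Hessian} characterizes the critical partitions and expresses $B$ in terms of $\Hess\lap$. Theorem~\ref{thm:index} is proved in Section~\ref{sec:comparing}.

We write $\psi_i$ for the positive, $L^2$-normalized ground state of $\Omega_i$, extended by zero, and $\nu_i$ for the outward unit normal of $\Omega_i$. We use the following classical facts without further reference (see \cite{GT}). Weak solutions of $-\Delta u=hu$, with $h$ smooth, are smooth in the interior and up to any smooth part of the boundary on which they vanish. Each $\psi_i$ is bounded, and $\p_{\nu_i}\psi_i<0$ on $\p\Omega_i\setminus F$ by Hopf's lemma.

\section{Preliminaries}\label{sec:prelim}

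\subsection{The partition Laplacian}\label{sec:cover}

Take two copies $\Omega_i^\pm$ of each $\overline\Omega_i\setminus F$, and glue $\Omega_i^\pm$ to $\Omega_j^\mp$ along every edge between $\Omega_i$ and $\Omega_j$. The result is a two-sheeted Riemannian cover $\tM$ of $M\setminus F$, with smooth boundary. We identify $u\in H$ with the function on $\tM$ equal to $\pm u_i$ on $\Omega_i^\pm$. Then $H$ is the space of functions in $H^1(\tM)$ that vanish on $\p\tM$ and are odd under the exchange of sheets. In particular, an eigenfunction of $-\DP$ solves the ordinary eigenvalue equation on $\tM$, and is smooth there up to the boundary.

Let $r$ be the distance to $F$. Fix a smooth $\theta\colon\bbR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set $\eta_n=\theta(-n^{-1}\log r)$. (If $F$ is empty, set $\eta_n=1$.) For large $n$ the function $\eta_n$ is smooth and vanishes near $F$, and $\nabla\eta_n$ is supported in $\{e^{-2n}\le r\le e^{-n}\}$. Moreover,
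\begin{equation}\label{eq:cutoff}
  \eta_n\to1\ \text{ off }F,\qquad |\nabla\eta_n|\le\frac{C}{nr},\qquad \int_N|\nabla\eta_n|^2\,dV\le\frac Cn .
\end{equation}

\begin{lemma}\label{lem:dense}
The space $\cC$ of smooth odd functions with compact support in the interior of $\tM$ is dense in $H$.
\end{lemma}

\begin{proof}
Truncation at heights $\pm m$ preserves $H$, so it is enough to approximate a bounded $u\in H$. For such $u$, \eqref{eq:cutoff} gives $\eta_nu\to u$ in $H$. The function $\eta_nu$ has compact support in $\tM$ and vanishes on its smooth boundary. It is therefore an $H^1$ limit of smooth functions compactly supported in the interior, and we take their odd parts.
\end{proof}

\subsection{Nodal partitions}

Suppose that $P$ is the nodal partition of an eigenfunction $\psi$ of $-\DP$. Then $\psi|_{\Omega_i}$ vanishes on $\p\Omega_i\setminus F$, so it lies in $H^1_0(\Omega_i)$ by the same truncation and cutoff. Having one sign, it is a ground state. Hence $P$ is an equipartition, the eigenvalue is $\lambda=\Lambda(P)$, and after normalization
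\begin{equation}\label{eq:psi}
  \psi=\sum_ia_i\psi_i,\qquad a_i\neq0,\qquad \sum_ia_i^2=1,\qquad q(\psi,\cdot)=0\ \text{ on }H .
\end{equation}
Conversely, if $P$ is an equipartition and \eqref{eq:psi} holds, then $\psi$ is an eigenfunction with nodal partition $P$.

The next lemma is all the regularity that we need at the corners.

\begin{lemma}\label{lem:grad}
If \eqref{eq:psi} holds and $p\in F$ is not a corner of $\p M$, then $\nabla\psi$ is bounded near $p$.
\end{lemma}

\begin{proof}
If $p\in\p M$, the cover is trivial over a small half-disk punctured at $p$. On either sheet $\psi$ is an $H^1$ solution that vanishes on the smooth curve $\p M$, so it is smooth up to $p$.

If $p\in M^o$, choose an isothermal coordinate $z$ centered at $p$, with $g=\rho(z)|dz|^2$. The map $\zeta\mapsto z=\zeta^2$ of a small punctured disk lifts to $\tM$, because $\tM$ has two sheets. Composing the lift with $\psi$ gives a bounded solution $f$ of
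\[
  -\Delta_\zeta f=4\lambda|\zeta|^2\rho(\zeta^2)f,\qquad\zeta\ne0 .
\]
An isolated singularity of a bounded solution is removable, so $f$ is smooth at $0$. Since every edge separates two different subdomains, at least two arcs of $\Sigma$ issue from $p$. Thus $f$ vanishes on at least four otherwise disjoint arcs issuing from $0$, and the implicit function theorem forces $\nabla f(0)=0$. It follows that $|\nabla_z\psi|=|\nabla_\zeta f|/(2|\zeta|)$ is bounded.
\end{proof}

\subsection{Quadratic forms}

The Morse index is additive under direct sums of forms, and is unchanged when a form is composed with a surjective linear map. We also need the formula for a bordered form.

\begin{lemma}\label{lem:border}
Let $Q$ be a quadratic form on a real vector space $V$, and let $\ell\colon V\to\bbR^m$ be linear and surjective. Then the form $Q(x)+\beta\cdot\ell x$ on $V\times\bbR^m$ has index $n_-(Q|_{\ker\ell})+m$.
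\end{lemma}

\begin{proof}
Choose a right inverse $R$ of $\ell$, and write $x=x_0+Ry$ with $y=\ell x$ and $x_0\in\ker\ell$. Then
\[
  Q(x)=Q(x_0)+Q(2x_0+Ry,Ry)=Q(x_0)+Sx\cdot y
\]
for a linear map $S\colon V\to\bbR^m$. In the coordinates $x_0$, $y$ and $\beta'=\beta+Sx$, the form is the direct sum of $Q(x_0)$ and $\beta'\cdot y$. The latter has index $m$.
\end{proof}

\section{Manifolds of diffeomorphisms}\label{sec:manifold}

If $\exp$ is the exponential map of any smooth connection on $N$, then $X\mapsto\varphi_X=\exp\circ X$ is a smooth chart of $\cD^s(N)$ at the identity, defined on small $H^s$ vector fields \cite{Eliasson,EM}. As in \cite{EM,BCCKM}, we arrange for the boundary of $M$ to be geodesic. This is easier to do with a connection than with a metric.

\begin{lemma}\label{lem:chart}
The connection can be chosen so that, for small $X$, we have $\varphi_X(M)=M$ if and only if $X\in\fX$. Thus $\cD^s_M$ is a submanifold near $\id$, with chart $\fX\ni X\mapsto\varphi_X$.
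\end{lemma}

\begin{proof}
Cover $N$ by finitely many charts in which $\p M$ is empty, a line, or the boundary of a sector, so that each corner has a neighborhood meeting only one chart. Average their flat connections with a partition of unity. The smooth arcs of $\p M$ are geodesics of the resulting connection $\bar\nabla$, because the condition that $\bar\nabla_TT$ be parallel to the tangent $T$ is preserved by averaging. Near each corner, $\varphi_X(x)=x+X(x)$.

Let $X$ be small in $C^1$. Either condition in the lemma forces $X$ to vanish at the corners of $\p M$, since a $C^1$ diffeomorphism of $M$ maps corners to corners. Assume therefore that it does. For a smooth point $x\in\p M$, we then have $\varphi_X(x)\in\p M$ if and only if $X(x)$ is tangent to $\p M$. Away from the corners, this holds because $\exp_x$ is injective on small vectors and $\p M$ is geodesic. Near a corner, placed at the origin, it holds because $|X(x)|\le\epsilon|x|$, so that $x+X(x)$ cannot reach the other side of the sector.

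Hence $\varphi_X(M)=M$ implies $X\in\fX$. Conversely, if $X\in\fX$, the isotopy $\varphi_{tX}$, $0\le t\le1$, maps each circle of $\p M$ injectively into itself, and hence onto itself. It therefore preserves $M$.
\end{proof}

\section{Variational formulas}\label{sec:variation}

From now on $P$ is an equipartition with energy $\lambda$.

\subsection{Interior variations}\label{sec:interior}

In local coordinates, $g_X(x)$ is a smooth function of $x$, $X(x)$ and the first derivatives of $X$ at $x$. Since $H^s\subset C^1$, the bounded form $q_X$ depends smoothly on $X\in\fX$, and
\begin{equation}\label{eq:Taylor}
  q_{tX}=q+tq'_X+t^2q''_X+O(t^3).
\end{equation}
The integrands of $q'_X(u,v)$ and $q''_X(u,v)$ are bilinear in $(u,\nabla u)$ and $(v,\nabla v)$. They are respectively linear and quadratic in $(X,\nabla X)$, with bounded coefficients. Nothing more about $q''_X$ will be used.

Let $\mu_i(X)=\lambda_1(\varphi_X(\Omega_i))$. This is the first Dirichlet eigenvalue of $(\Omega_i,g_X)$, and we denote the corresponding normalized ground state by $\psi_i^X\in H^1_0(\Omega_i)$. Thus
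\begin{equation}\label{eq:ground}
  q_X(\psi_i^X,w)=\big(\mu_i(X)-\lambda\big)\int_{\Omega_i}\psi_i^Xw\,dV_{g_X},\qquad w\in H_0 .
\end{equation}
Because the eigenvalue is simple, the implicit function theorem shows that $\mu_i(X)$ and $\psi_i^X$ are smooth functions of small $X$; cf.\ \cite[Section~5.7]{HP}. All differentials below are taken at $X=0$. Differentiating $q_X(\psi_i^X)=\mu_i(X)-\lambda$, and using that $q(\psi_i,\cdot)=0$ on $H_0$, we obtain
\begin{equation}\label{eq:first}
  d\mu_i(X)=q'_X(\psi_i).
\end{equation}

\subsection{Hadamard's formula}

We need Hadamard's formula only away from the corners.

\begin{lemma}\label{lem:relation}
Suppose that $\sum_ic_i\,d\mu_i=0$ for some nonzero $c\in\bbR^k$. Then
\begin{equation}\label{eq:match}
  c_i(\p_{\nu_i}\psi_i)^2=c_j(\p_{\nu_j}\psi_j)^2
\end{equation}
on every edge between $\Omega_i$ and $\Omega_j$. Moreover, the $c_i$ are all positive or all negative.
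\end{lemma}

\begin{proof}
Let $X$ be smooth and supported in $M^o\setminus F$, and put $e_i=|\nabla\psi_i|^2-\lambda\psi_i^2$. The derivative of $g_{tX}$ at $t=0$ is the Lie derivative of $g$ along $X$. So \eqref{eq:first} and the equation $-\Delta\psi_i=\lambda\psi_i$ give
\begin{align*}
  d\mu_i(X)&=\int_{\Omega_i}\big(e_i\dv X-2\langle\nabla_{\nabla\psi_i}X,\nabla\psi_i\rangle\big)\,dV\\
  &=\int_{\Omega_i}\dv\big(e_iX-2(\nabla_X\psi_i)\nabla\psi_i\big)\,dV
  =-\int_{\p\Omega_i}(\p_{\nu_i}\psi_i)^2\,X\cdot\nu_i .
\end{align*}
Taking $X$ supported near a point of an edge, where $\nu_j=-\nu_i$, yields \eqref{eq:match}. By Hopf's lemma, $c_i$ and $c_j$ then have the same sign or both vanish. Since $M^o\setminus F$ is connected, any two subdomains are joined by a chain in which consecutive members share an edge.
\end{proof}

\subsection{Variations of a nodal partition: proof of Theorem~\ref{thm:identity}}

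Let $X\in\fX_0$. For small $t$, the isotopy $\varphi_{tX}$ of $M$ is the identity near $F$. It therefore lifts to an isotopy $\varphi_t$ of $\tM$ that starts at the identity and commutes with the exchange of sheets. The map $u\mapsto u\circ\varphi_t$ takes $H$ onto itself, and a change of variables gives
\[
  q_{tX}(u\circ\varphi_t,w\circ\varphi_t)=q(u,w).
\]
Since $\psi$ is in the nullspace of $q$, the function $\psi\circ\varphi_t$ is in the nullspace of $q_{tX}$. Subtracting it does not change the value of the form, so
\[
  q_{tX}(\psi+tv)=q_{tX}(\psi+tv-\psi\circ\varphi_t)
  =t^2\,q_{tX}\Big(v-\frac{\psi\circ\varphi_t-\psi}{t}\Big).
\]
The difference quotient belongs to $H$, and is supported in a fixed compact subset of $\tM$. As $\psi$ is smooth on $\tM$ and $X$ is $C^1$, it converges to $\nabla_X\psi$ in $C^1$, and hence in $H$. Since $q_{tX}\to q$ in norm, the theorem follows. \qed

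\subsection{Deformations that move the corners}

Assume \eqref{eq:psi}. By \eqref{eq:Taylor}, the coefficients of $t$ and $t^2$ in $q_{tX}(\psi+tv)$ are $q'_X(\psi)$ and
\[
  B(X,v)=q''_X(\psi)+2q'_X(\psi,v)+q(v).
\]
Theorem~\ref{thm:identity} therefore says that
\begin{equation}\label{eq:B1}
  q'_X(\psi)=0,\qquad B(X,v)=q(v-\nabla_X\psi)\qquad\text{for }X\in\fX_0,\ v\in H_0 .
\end{equation}
A general $X\in\fX$ is handled by approximating it with the fields $\eta_nX\in\fX_0$.

\begin{lemma}\label{lem:corner}
If $X\in\fX$ and $v\in H_0$, then $q'_{\eta_nX}(\psi)\to q'_X(\psi)$ and $B(\eta_nX,v)\to B(X,v)$.
\end{lemma}

\begin{proof}
Define a seminorm on $\fX$ by
\[
  \|Y\|_\psi^2=\int_M\big(|Y|^2+|\nabla Y|^2\big)\big(\psi^2+|\nabla\psi|^2\big)\,dV .
\]
The description of the integrands in \eqref{eq:Taylor} and the Cauchy--Schwarz inequality give
\[
  |q'_Y(\psi,u)|\le C\|Y\|_\psi\|u\|_H,\qquad
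  |q''_Y(\psi)-q''_X(\psi)|\le C\|Y-X\|_\psi\|Y+X\|_\psi .
\]
So it suffices to show that $\|(1-\eta_n)X\|_\psi\to0$. Dominated convergence handles every term except
\[
  \int_M|X|^2|\nabla\eta_n|^2\big(\psi^2+|\nabla\psi|^2\big)\,dV .
\]
Near a corner of $\p M$ we have $|X|\le Cr$, and so $|X||\nabla\eta_n|\le C/n$. Near any other point of $F$, both $\psi$ and $\nabla\psi$ are bounded, by Lemma~\ref{lem:grad}, while $\|\nabla\eta_n\|_{L^2}\to0$. In each case the contribution tends to zero.
\end{proof}

\section{Computing the Hessian at a critical partition}\label{sec:Hessian}

\subsection{Equipartitions}

In our chart, $\cE^s_P$ is the common zero set of the functions $\mu_i-\mu_k$, $i<k$. Their differentials are linearly independent, since by Lemma~\ref{lem:relation} no nontrivial relation $\sum c_i\,d\mu_i=0$ has $\sum c_i=0$. Hence $\cE^s_P$ is a smooth submanifold near $\id$, with tangent space
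\[
  T=\{X\in\fX:d\mu_1(X)=\dots=d\mu_k(X)\},
\]
and $\lap=\mu_k$ is smooth on it. By the Lagrange multiplier rule, $P$ is critical if and only if
\begin{equation}\label{eq:Lagrange}
  \sum_ic_i\,d\mu_i=0\quad\text{for some $c\in\bbR^k$ with }\sum_ic_i=1 .
\end{equation}
In that case the function $L=\sum_ic_i\mu_i$ agrees with $\lap$ on $\cE^s_P$ and has $dL=0$, so
\begin{equation}\label{eq:HessL}
  \Hess\lap=d^2L\big|_T .
\end{equation}

\subsection{Critical partitions: proof of the equivalence in Theorem~\ref{thm:main}}\label{sec:critical}

Suppose that $P$ is critical, with $c$ as in \eqref{eq:Lagrange}. By Lemma~\ref{lem:relation} all $c_i$ are positive. Set $a_i=\sqrt{c_i}$ and $\psi=\sum a_i\psi_i$. The normal derivatives in \eqref{eq:match} are negative, so $a_i\p_{\nu_i}\psi_i=a_j\p_{\nu_j}\psi_j$ on every edge between $\Omega_i$ and $\Omega_j$. For $u\in\cC$ we have $u_i=-u_j$ there, and Green's formula gives
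\[
  q(\psi,u)=\sum_i\int_{\p\Omega_i}a_i(\p_{\nu_i}\psi_i)\,u_i=0 .
\]
By Lemma~\ref{lem:dense} this extends to all $u\in H$. Thus \eqref{eq:psi} holds, and $P$ is a nodal partition.

Conversely, suppose that $P$ is a nodal partition, so that \eqref{eq:psi} holds. By \eqref{eq:first}, Lemma~\ref{lem:corner} and \eqref{eq:B1},
\[
  \sum_ia_i^2\,d\mu_i(X)=q'_X(\psi)=\lim_{n\to\infty}q'_{\eta_nX}(\psi)=0
\]
for every $X\in\fX$. This is \eqref{eq:Lagrange} with $c_i=a_i^2$, so $P$ is critical. \qed

\subsection{The Hessian}

Assume \eqref{eq:psi}, and let $L=\sum a_i^2\mu_i$. Let $\dot\psi_i^X$ be the derivative of $\psi_i^{tX}$ at $t=0$, which is linear in $X$. Let $W\subset H_0$ consist of the functions that are $L^2$-orthogonal to every $\psi_i$. The substitution
\begin{equation}\label{eq:sub}
  v=\sum_i\big(a_i\dot\psi_i^X+b_i\psi_i\big)+w
\end{equation}
defines a linear bijection $(X,b,w)\mapsto(X,v)$ from $\fX\times\bbR^k\times W$ to $\fX\times H_0$.

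\begin{prop}\label{prop:B2}
In the coordinates \eqref{eq:sub},
\begin{equation}\label{eq:B2}
  B(X,v)=\tfrac12\,d^2L(X,X)+2\sum_ia_ib_i\,d\mu_i(X)+q(w).
\end{equation}
\end{prop}

\begin{proof}
The curve $u_t=\sum_i(a_i+tb_i)\psi_i^{tX}+tw$ in $H_0$ satisfies $u_t=\psi+tv+O(t^2)$. Since $q(\psi,\cdot)=0$, it follows that
\[
  q_{tX}(u_t)=q_{tX}(\psi+tv)+O(t^3).
\]
Both factors on the right of \eqref{eq:ground} vanish at $X=0$ when $w\in W$, so $q_{tX}(\psi_i^{tX},w)=O(t^2)$. Therefore
\[
  q_{tX}(u_t)=\sum_i(a_i+tb_i)^2\big(\mu_i(tX)-\lambda\big)+t^2q(w)+O(t^3).
\]
Comparing the coefficients of $t^2$ gives \eqref{eq:B2}.
\end{proof}

\section{Comparing indices}\label{sec:comparing}

We now prove the two equalities in Theorem~\ref{thm:index}. Together with Section~\ref{sec:critical}, they complete the proof of Theorem~\ref{thm:main}.

\subsection{The Hessian: proof of the first equality}

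Let $\ell=(d\mu_1,\dots,d\mu_{k-1})\colon\fX\to\bbR^{k-1}$. This map is surjective, since by Lemma~\ref{lem:relation} no nontrivial relation $\sum c_i\,d\mu_i=0$ has $c_k=0$. The relation $\sum a_i^2\,d\mu_i=0$ shows that $\ker\ell=T$. It also lets us eliminate $d\mu_k$ from \eqref{eq:B2}, which becomes
\[
  B=\tfrac12\,d^2L(X,X)+\beta\cdot\ell X+q(w),\qquad \beta_i=2a_i\Big(b_i-\frac{a_i}{a_k}\,b_k\Big).
\]
The map $b\mapsto\beta$ is onto $\bbR^{k-1}$. The summand $q(w)$ is nonnegative, because $\lambda$ is the lowest Dirichlet eigenvalue of each $\Omega_i$. Lemma~\ref{lem:border} and \eqref{eq:HessL} now give
\[
  n_-(B)=n_-\big(d^2L|_T\big)+k-1=n_-(\Hess\lap)+k-1 .
\]

\subsection{The partition Laplacian: proof of the second equality}

Suppose that $B$ is negative definite on a finite-dimensional subspace. By Lemma~\ref{lem:corner}, so is the form $(X,v)\mapsto B(\eta_nX,v)$ for large $n$. Hence $B$ has the same index as its restriction to $\fX_0\times H_0$. By \eqref{eq:B1}, this is the index of $q$ on the subspace
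\[
  \mathcal R=\{v-\nabla_X\psi:X\in\fX_0,\ v\in H_0\}\subset H .
\]

We claim that $\cC\subset\mathcal R$. Let $u\in\cC$. By Hopf's lemma, $\nabla\psi\neq0$ along the edges. So we can choose $\chi\in C_c^\infty(M^o\setminus F)$ that is supported in $\{\nabla\psi\ne0\}$ and equals $1$ near the compact set $\Sigma\cap\supp u$. Put
\[
  X=-\chi u\,\frac{\nabla\psi}{|\nabla\psi|^2},\qquad v=(1-\chi)u .
\]
Since $u$ and $\psi$ are both odd on $\tM$, the field $X$ descends to a smooth field with compact support in $M^o\setminus F$. Thus $X\in\fX_0$. Also $v\in H_0$, as it vanishes near $\Sigma\cup\p M$. Finally $v-\nabla_X\psi=u$, which proves the claim.

By Lemma~\ref{lem:dense}, $\mathcal R$ is dense in $H$. A continuous form has the same index on a dense subspace, since negative definiteness survives a small perturbation of a finite basis. Hence $n_-(B)=n_-(q)$, and
\[
  n_-(\Hess\lap)=n_-(q)+1-k=\delta(P),
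\]
as required. \qed

\begin{rem}
For $X\in T\cap\fX_0$, comparing \eqref{eq:B1} with \eqref{eq:B2} gives
\[
  \Hess\lap(X,X)=2\min_{v\in H_0}q(v-\nabla_X\psi).
\]
At the minimum, $u=v-\nabla_X\psi$ solves $\Delta u+\lambda u=0$ in each $\Omega_i$, with boundary values $-\nabla_X\psi$. This explains the appearance of the Dirichlet-to-Neumann map in \cite{BCCM,BCCKM}: it is what remains of $B$ once the variable $v$ has been eliminated.
\end{rem}

\end{document}
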